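\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\de}{\mathrm{d}}

\begin{document}

\title{A short proof of the scaling limit and of strict convexity\\ of the free energy for non-convex gradient models}
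\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gradient model is a random field on $\Z^d$ whose energy depends only on discrete derivatives. For a large class of non-convex potentials, at low temperature and small deformation, the free energy is uniformly convex and the field scales to a Gaussian free field on the torus. This was proved by Adams, Buchholz, Koteck\'y and M\"uller along subsequences of tori and by Hilger along the full sequence, on the basis of a book-length renormalisation group analysis.

We give a short, self-contained proof of Hilger's theorems, for vector-valued fields and finite-range interactions. It uses a renormalisation map for a single polymer activity, one contraction estimate for this map, and Brouwer's fixed point theorem. The proof needs only three derivatives of the potential, and it identifies the coefficients of the limiting field with the Hessian of the free energy.
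\end{abstract}

\section{Introduction}

Gradient models describe random interfaces and elastic crystals. A configuration is a field $\varphi$ on a part of $\Z^d$ with values in $\R^m$. It has the Boltzmann weight
\[
\exp\Big(-\beta\sum_x \cU\big(F+D\varphi(x)\big)\Big),
\]
where $D\varphi(x)$ is a finite list of discrete derivatives and the matrix $F$ is an imposed tilt or deformation. Two basic questions are whether the free energy is strictly convex in $F$, and whether $\varphi$ behaves like a Gaussian free field at large distances.

For scalar fields with uniformly convex potential both answers are positive, see \cite{FS97,DGI00} and \cite{NS97,GOS01}. Without convexity there can be phase transitions \cite{BK07}. Gaussian scaling limits at zero tilt are nevertheless known for mixtures of Gaussian or of strongly log-concave weights \cite{BS11,BCS26}. Perturbations of convex potentials at high temperature are treated in \cite{CDM09,CD12}.

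We are concerned with low temperature and small $F$. In this regime strict convexity was first proved in \cite{AKM16} and the scaling limit in \cite{Hil16}. The monograph \cite{ABKM} extends both results to vector-valued fields, to finite-range interactions, and to potentials with an arbitrarily weak quadratic lower bound. These works take the thermodynamic limit along subsequences. Hilger \cite{Hil20} removed that restriction by adding an infinite-volume flow to the analysis of \cite{ABKM}.

Here we prove the two main theorems of \cite{Hil20} from the beginning, using no result from these papers. The proof is still a renormalisation group argument. It is short for three reasons.
\begin{enumerate}
\item \emph{Nothing is differentiated with respect to the Gaussian measure.} The reference measure contains a parameter $q$ which has to be tuned. In \cite{AKM16,ABKM,Hil20} convexity is deduced from the smooth dependence of $q$ on $F$. This requires smoothness of the renormalisation map in $q$, a remedy for the resulting loss of regularity (in the last two works, the refined decomposition of \cite{Buc18}), and two applications of the implicit function theorem. We keep $q$ fixed and treat a variation of $F$ as an external field. Then only the existence of $q$ is needed, and Brouwer's theorem provides it for all tori at once.
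\item \emph{The flow has one coordinate.} There is no space of relevant Hamiltonians and no circle product. Expanding terms are removed by multiplying the polymer gas by a factor that depends only on the slope of the field. The renormalisation map is the single formula \eqref{eq:K+}, and it is estimated term by term.
\item \emph{The large-field weights are given by a closed formula.} Their bounds follow from one inequality between quadratic forms, \eqref{eq:stab}, and a variance estimate.
\end{enumerate}

Many ingredients come from earlier work. Polymer activities, the extraction of local terms from small polymers, and norms of the type used below go back to Brydges and Yau \cite{BY90}; see also \cite{Bry09,BS15}. From \cite{ABKM} we take the growing field scale $2^kh$, the idea of building weights by Gaussian integration, and the statement of Lemma~\ref{lem:Mayer}. Our finite-range decomposition is a discrete variant of Bauerschmidt's construction by Chebyshev polynomials \cite{Bau13}. The tilt was used as an external field by Adams and Koller \cite{AK23}. Building on \cite{ABKM}, they identified the limiting covariance in terms of the Hessian of the free energy for scalar nearest-neighbour models, along subsequences. Topological tuning goes back to \cite{BlS73}, and in \cite{BPR22} a scalar stiffness is tuned using only continuity in that parameter. That the flow is locally independent of the volume is the observation behind \cite{Dim08} and \cite{Hil20}.

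\paragraph{Structure of the paper}
Section~\ref{sec:setting} defines the model and states the main results, Theorems~\ref{thm:scaling} and~\ref{thm:convex}. It also reduces them to a statement about perturbed Gaussian integrals, Theorem~\ref{thm:key}. That theorem is proved in Section~\ref{sec:RG}.

\paragraph{Notations}
\begin{itemize}
\item $\nabla_i\varphi(x)=\varphi(x+e_i)-\varphi(x)$, and $\nabla^\alpha=\prod_i\nabla_i^{\alpha_i}$ for a multi-index $\alpha$ of length $|\alpha|=\sum_i\alpha_i$.
\item $\Phi',\Phi'',\Phi^{(j)}$ are the derivatives of a function $\Phi$, viewed as multilinear forms.
\item $\#Y$ is the number of elements of a set $Y$.
\item $C$ is a constant which may differ from one occurrence to the next.
\end{itemize}

\section{Setting and results}\label{sec:setting}

\subsection{Gradient models}

Let $d\ge2$, $m\geq 1$, $R_0\ge1$, $L\ge 3$ and $N\ge1$ be integers, and let $\Lambda_N=(\Z/L^N\Z)^d$. Let $\cV_N$ be the space of fields $\Lambda_N\to\R^m$, with the $\ell^2$ scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_2$. Let $\chi_N$ be the subspace of fields with sum zero and $\lambda_N$ the Lebesgue measure on $\chi_N$.

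Fix a set of multi-indices $\mathcal I$ with $\{e_1,\dots,e_d\}\subset\mathcal I\subset\{0,\dots,R_0\}^d\setminus\{0\}$. The \emph{extended gradient} is
\[
D\varphi(x)=(\nabla^\alpha\varphi(x))_{\alpha\in\mathcal I}\in\cG=(\R^m)^{\mathcal I}.
\]
Any finite-range interaction which is unchanged by adding constants to $\varphi$ is a function of such a vector. We identify $\R^{m\times d}$ with the components $|\alpha|=1$ of $\cG$, and a matrix $G$ with the linear field $x\mapsto Gx$. Thus $DG(x)=G$. We also need the space
\[
\cF_N=\{G+\psi:\ G\in\R^{m\times d},\ \psi\in\cV_N\}
\]
of fields on $\Z^d$ with periodic gradient, and we call $G$ the \emph{slope} of $G+\psi$.

For a potential $\cU:\cG\to\R$, a deformation $F\in\R^{m\times d}$ and $f\in\cV_N$ put
\[
H_N^F(\varphi)=\sum_{x\in\Lambda_N}\cU(F+D\varphi(x)),\qquad
Z_{N,\beta}(F,f)=\int_{\chi_N}e^{-\beta H_N^F(\varphi)+(f,\varphi)}\lambda_N(\de\varphi).
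\]
The Gibbs measure and the finite-volume free energy are
\[
\gamma^F_{N,\beta}(\de\varphi)=\frac{e^{-\beta H_N^F(\varphi)}}{Z_{N,\beta}(F,0)}\lambda_N(\de\varphi),\qquad
W_{N,\beta}(F)=-\frac{\ln Z_{N,\beta}(F,0)}{\beta L^{Nd}}.
\]

\subsection{Main results}

Let $r_0\ge3$ and $r_1\ge0$ be integers, $\omega_0\in(0,1)$ and $0<\omega<\omega_0/8$. As in \cite{ABKM,Hil20}, we assume that $\cU\in C^{r_0+r_1}(\cG)$ and that, with $\cQ(z)=\cU''(0)(z,z)$,
\begin{equation}\tag{$\star$}\label{eq:star}
\begin{cases}
\ \omega_0|z|^2\le\cQ(z)\le\omega_0^{-1}|z|^2\quad\text{for all }z\in\cG,\\[2pt]
\ \cU(z)-\cU(0)-\cU'(0)z\ge\omega|z|^2\quad\text{for all }z\in\cG,\\[2pt]
\ \limsup_{t\to\infty}t^{-2}\ln\sup_{|z|\le t}\sum_{j=3}^{r_0+r_1}|\cU^{(j)}(z)|\le 0.
\end{cases}
\end{equation}

For a quadratic form $q$ on $\R^{m\times d}$ let $|q|=\max_{|G|=1}|q(G)|$. We regard $q$ as a form on $\cG$ which ignores the components with $|\alpha|>1$, and we write $\cQ^q=\cQ-q$. For $|q|<\omega_0$ let $\cC^q_{\T^d}$ be the inverse, on functions of mean zero, of the elliptic operator on $\T^d=(\R/\Z)^d$ with quadratic form $u\mapsto\int_{\T^d}\cQ^q(\partial_1u,\dots,\partial_du)$.

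\begin{thm}[Scaling limit]\label{thm:scaling}
Assume \eqref{eq:star}. There is $L_0$ such that for every integer $L\ge L_0$ there are $\delta,\beta_0>0$ for which the following holds. For $F\in B_\delta(0)$ and $\beta\ge\beta_0$ there is a quadratic form $q=q_{F,\beta}$ with $|q|\le\omega_0/4$ such that, for all $f\in C^\infty(\T^d;\R^m)$ with $\int f=0$ and $f_N(x)=L^{-N\frac{d+2}2}f(L^{-N}x)$,
\[
\lim_{N\to\infty}\E_{\gamma^F_{N,\beta}}\big(e^{(f_N,\cdot)}\big)=\exp\Big(\frac1{2\beta}\big(f,\cC^q_{\T^d}f\big)\Big).
\]
\end{thm}

\begin{thm}[Strict convexity of the free energy]\label{thm:convex}
Assume \eqref{eq:star}. The constants in Theorem~\ref{thm:scaling} can be chosen such that, for $\beta\ge\beta_0$ and every $N$, the function $W_{N,\beta}$ is in $C^{r_0+r_1}(B_\delta(0))$ and
\[
W_{N,\beta}''(F)(G,G)\ge\frac{\omega_0}2|G|^2\qquad(F\in B_\delta(0),\ G\in\R^{m\times d}).
\]
As $N\to\infty$, the functions $W_{N,\beta}$ and their derivatives up to order $\max\{2,r_1\}$ converge uniformly on $B_\delta(0)$. The limit $W_\beta$ is uniformly convex, and $W_\beta''(F)(G,G)=\cQ(G)-q_{F,\beta}(G)$.
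\end{thm}

\begin{remark}
These statements contain Theorems 2.1 and 2.2 of \cite{Hil20}, the second of which assumes $r_1\ge2$. The exponent $\frac{d-2}2$ in the definition of $f_N$ in \cite[Theorem 2.1]{Hil20} is a misprint for the exponent $\frac{d+2}2$ used in \cite[Theorem 2.4]{Hil20} and in \cite{ABKM}. The auxiliary Theorem 2.4 of \cite{Hil20}, in which $q$ depends smoothly on an abstract perturbation, is neither used nor reproved here. Theorem~\ref{thm:key} takes its place.
\end{remark}

\subsection{Key theorem and proofs of the main results}

\subsubsection{Reformulation of $Z_{N,\beta}(F,f)$}

Let $|q|\le\omega_0/4$. Define the symmetric operator $\cA^q$ on $\cV_N$ by $(\varphi,\cA^q\varphi)=\sum_x\cQ^q(D\varphi(x))$. It is a convolution of range $R_0$ in the maximum norm. Its symbol is a Hermitian $m\times m$ matrix which does not depend on $N$ and satisfies
\begin{equation}\label{eq:symbol}
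C^{-1}|\theta|^2\le\hat\cA^q(\theta)\le C|\theta|^2,\qquad\theta\in(-\pi,\pi]^d.
\end{equation}
Sums over $\theta$ will run over the dual torus $(2\pi L^{-N}\Z)^d\cap(-\pi,\pi]^d$. Let $\cC^q$ be the inverse of $\cA^q$ on $\chi_N$, extended by zero on the constants, and let $\xi$ be the centred Gaussian field with covariance $\cC^q$. For $\cK:\cG\to\R$ and $\varphi\in\cF_N$ set
\[
\cZ_N(\cK,q,\varphi)=\E\prod_{x\in\Lambda_N}\big[(1+\cK)e^{-q/2}\big]\big(D\varphi(x)+D\xi(x)\big).
\]
The relevant choice of $\cK$ is the \emph{Mayer function}
\[
\cK_{F,\beta}=e^{\cQ/2-V}-1,\qquad V(z)=\beta\Big(\cU\big(F+\tfrac z{\sqrt\beta}\big)-\cU(F)-\cU'(F)\tfrac z{\sqrt\beta}\Big).
\]
With $Z^{(q)}_{N,\beta}=\int_{\chi_N}e^{-\frac\beta2(\varphi,\cA^q\varphi)}\lambda_N(\de\varphi)$ we have, for all $F$, $G$, $f$ and $q$,
\begin{multline}\label{eq:reform}
Z_{N,\beta}\big(F+\tfrac G{\sqrt\beta},f\big)
=Z^{(q)}_{N,\beta}\,\exp\Big(-L^{Nd}\big[\beta\,\cU(F)+\sqrt\beta\,\cU'(F)G+\tfrac12\cQ^q(G)\big]\Big)\\
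\times e^{\frac1{2\beta}(f,\cC^qf)}\,\cZ_N\big(\cK_{F,\beta},q,G+\beta^{-1/2}\cC^qf\big).
\end{multline}
To see this, substitute $\varphi=\xi/\sqrt\beta$ in the integral and write $e^{-V}=(1+\cK_{F,\beta})e^{-q/2}e^{-\cQ^q/2}$ at the points $G+D\xi(x)$. The terms of $\cU'(F)(G+D\xi)$ and $\cQ^q(G+D\xi)$ which are linear in $\xi$ drop out, because $\sum_xD\xi(x)=0$. Finally shift $\xi$ by $\beta^{-1/2}\cC^qf$.

For $\zeta\in(0,1)$ let $\mathbf E_\zeta$ be the Banach space of functions $\cK\in C^3(\cG)$ with
\[
\|\cK\|_\zeta=\sup_{z\in\cG}\,e^{-\frac{1-\zeta}2\cQ(z)}\sum_{j=0}^3|\cK^{(j)}(z)|<\infty.
\]

\begin{lemma}\label{lem:Mayer}
Assume \eqref{eq:star} and let $\zeta=\omega\omega_0/2$. There are $\delta_0,C>0$ such that
\[
\|\cK_{F,\beta}\|_\zeta\le C(|F|+\beta^{-1/2})\qquad\text{for }|F|\le\delta_0,\ \beta\ge1.
\]
For fixed $\beta$, the map $F\mapsto\cK_{F,\beta}\in\mathbf E_\zeta$ is $C^{r_1}$ on $B_{\delta_0}(0)$, with bounded derivatives.
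\end{lemma}

\begin{proof}
Subtracting an affine function from $\cU$ does not change $V$, so assume $\cU(0)=0$ and $\cU'(0)=0$. Choose $t>0$ with $\cU''\ge\omega_0/2$ on $B_{2t}(0)$. For small $F$,
\[
\cU(F+y)-\cU(F)-\cU'(F)y\ge\tfrac\omega2|y|^2\qquad\text{for all }y\in\cG.
\]
This follows from Taylor's formula if $|y|\le t$, and from $\cU(F+y)\ge\omega|F+y|^2$ if $|y|\ge t$. Hence $V\ge\zeta\cQ$, and $g=\cQ/2-V$ satisfies $g\le\frac{1-2\zeta}2\cQ$.

Call a function \emph{moderate} if it is $O(e^{\tau|z|^2})$ for every $\tau>0$. Sums and products of moderate functions are moderate. By \eqref{eq:star}, so are $\cU$ and its derivatives up to order $r_0+r_1$. Now
\[
g(0)=0,\quad g'(0)=0,\quad|g''(0)|\le C|F|,\quad g'''(z)=-\beta^{-1/2}\,\cU'''(F+z/\sqrt\beta).
\]
So $g,\dots,g'''$ are bounded by $|F|+\beta^{-1/2}$ times a moderate function which is independent of $F$ and $\beta$. By the chain rule and $|e^g-1|\le|g|\max\{1,e^g\}$, the same is true of $e^{-\frac{1-2\zeta}2\cQ}\cK_{F,\beta}^{(j)}$ for $j\le3$. The spare factor $e^{-\zeta\cQ/2}$ in the norm gives the first claim.

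Likewise, for fixed $\beta$, $|\gamma|\le r_1$ and $j\le3$, the functions $e^{-\frac{1-\zeta}2\cQ}\partial_F^\gamma\cK_{F,\beta}^{(j)}$ are continuous in $(F,z)$ and tend to zero as $|z|\to\infty$, uniformly in $|F|\le\delta_0$. They are therefore bounded and uniformly continuous, which gives the second claim.
\end{proof}

\subsubsection{The key theorem and conclusions}

\begin{thm}[Tuned partition function]\label{thm:key}
Fix $\zeta\in(0,1)$, $r_1\ge0$ and a quadratic form $\cQ$ with $\omega_0|z|^2\le\cQ(z)\le\omega_0^{-1}|z|^2$. There is $L_0$ such that for every integer $L\ge L_0$ there is $\epsilon_0>0$ for which the following holds. If $\|\cK\|_\zeta\le\epsilon_0$, then there is a form $q$, independent of $N$ and with $|q|\le\omega_0/4$, such that $\cZ_N=\cZ_N(\cK,q,\cdot)$ has these properties.
\begin{itemize}
\item[(i)] $\cZ_N(0)>0$, and $L^{-Nd}\ln\cZ_N(0)$ converges as $N\to\infty$.
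\item[(ii)] $L^{-Nd}\,\big|\partial_t^2\ln\cZ_N(tG)|_{t=0}\big|\le\omega_04^{-N}|G|^2$ for all $N$ and all $G\in\R^{m\times d}$.
\item[(iii)] If $\psi_N\in\cV_N$ and $\sup_NL^{N(|\alpha|-1)}\|\nabla^\alpha\psi_N\|_2<\infty$ for each $\alpha\ne0$, then $\cZ_N(\psi_N)/\cZ_N(0)\to1$.
\item[(iv)] For $1\le j\le r_1$, the $j$-th derivative of $\mathbf E_\zeta\ni\cL\mapsto L^{-Nd}\ln\cZ_N(\cL,q,0)$ at $\cL=\cK$, taken with $q$ fixed, converges as $N\to\infty$, uniformly in $\cK$.
\end{itemize}
\end{thm}

Part (iv) is needed only for the convergence of the derivatives of $W_{N,\beta}$ of order three and higher.

In the next two proofs $\zeta$ is as in Lemma~\ref{lem:Mayer}. We choose $\delta\le\delta_0$ and $\beta_0\ge1$ such that $\|\cK_{F,\beta}\|_\zeta\le\epsilon_0$ for $|F|<\delta$ and $\beta\ge\beta_0$. The form $q=q_{F,\beta}$ is the one which Theorem~\ref{thm:key} assigns to $\cK_{F,\beta}$.

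\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Put $\psi_N=\beta^{-1/2}\cC^qf_N$. By \eqref{eq:reform},
\[
\E_{\gamma^F_{N,\beta}}\big(e^{(f_N,\cdot)}\big)=e^{\frac1{2\beta}(f_N,\cC^qf_N)}\,\frac{\cZ_N(\psi_N)}{\cZ_N(0)}.
\]
We have $\|\cC^q\|\le CL^{2N}$ and $\|\nabla^\alpha f_N\|_2=O(L^{-N(1+|\alpha|)})$, and $\cC^q$ commutes with $\nabla^\alpha$. So the quotient tends to $1$ by (iii). Next, with $\hat f_N(\nu)=L^{-Nd}\sum_{x\in\Lambda_N}f(L^{-N}x)e^{-2\pi i\nu\cdot x/L^N}$,
\[
(f_N,\cC^qf_N)=\sum_{\nu\ne0}\hat f_N(\nu)^*\big(L^{2N}\hat\cA^q(2\pi L^{-N}\nu)\big)^{-1}\hat f_N(\nu),
\]
where $\nu$ runs over $\Z^d\cap(-L^N/2,L^N/2]^d$. Each term converges to the corresponding term of the Fourier series for $(f,\cC^q_{\T^d}f)$. By \eqref{eq:symbol} and Parseval's identity, the terms with $|\nu|>t$ contribute at most $Ct^{-2}\max|f|^2$. Hence the sum converges to $(f,\cC^q_{\T^d}f)$.
\end{proof}

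\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By \eqref{eq:star}, $H_N^F(\varphi)\ge L^{Nd}(\cU(0)+\cU'(0)F)+\omega\sum_x|D\varphi(x)|^2$, and the derivatives of $\cU$ are moderate. Differentiation under the integral shows that $W_{N,\beta}\in C^{r_0+r_1}$.

Take $f=0$ in \eqref{eq:reform}, replace $G$ by $tG$ and differentiate the logarithm twice at $t=0$. By (ii),
\begin{equation}\label{eq:Hess}
\big|W_{N,\beta}''(F)(G,G)-\cQ^q(G)\big|\le\omega_04^{-N}|G|^2.
\end{equation}
Since $\cQ^q(G)\ge\frac34\omega_0|G|^2$, the lower bound on $W''_{N,\beta}$ follows.

Next apply \eqref{eq:reform} at a point $\tilde F$, with $G=0$ and $f=0$, but still with $q=q_{F,\beta}$. This gives
\begin{equation}\label{eq:W}
W_{N,\beta}(\tilde F)=\cU(\tilde F)+\frac1{2\beta L^{Nd}}\sum_{\theta\ne0}\ln\det\frac{\beta\hat\cA^q(\theta)}{2\pi}-\frac{\ln\cZ_N(\cK_{\tilde F,\beta},q,0)}{\beta L^{Nd}}.
\end{equation}
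The Riemann sum converges, because by \eqref{eq:symbol} its only singularity is logarithmic. Taking $\tilde F=F$ and using (i), we see that $W_{N,\beta}$ converges pointwise. By \eqref{eq:Hess} the Hessians converge uniformly. Hence $W_{N,\beta}$ converges in $C^2(B_\delta(0))$, and the limit has the stated Hessian. Finally, differentiate \eqref{eq:W} in $\tilde F$ at $\tilde F=F$. By (iv), Lemma~\ref{lem:Mayer} and the chain rule, the derivatives of orders $1,\dots,r_1$ converge uniformly in $F$.
\end{proof}

\section{Renormalisation group analysis}\label{sec:RG}

We write $\xi$ as a sum of independent fields $\xi_1,\dots,\xi_N$ and integrate them out one at a time. After $k$ steps the integrand is, up to an explicit factor, a gas of polymers made of cubes of side $L^k$. Each step contracts its activity in all directions except those of the quadratic forms in $\nabla\varphi$. These finitely many directions are controlled by the choice of $q$.

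Throughout this section $|q|\le\zeta\omega_0/4$, and
\[
p=dR_0+1,\qquad n=p+2d,\qquad\varrho=nR_0+2(p+d+1),\qquad s=2^{d+3},\qquad L\ge12s\varrho.
\]
Constants $C$ depend only on $d,m,R_0,\omega_0$ and $\zeta$. Constants $C_L$ may also depend on $L$. Further parameters are fixed in the order $h,c,L,A,\epsilon,r$, and none of them depends on $k$, $N$ or $q$.

\subsection{Finite-volume flow and single step estimate}

\subsubsection{Finite-range decomposition}

For $t=\sin^2u\in[0,1]$ put
\[
P_k(t)=\Big(\frac{\sin(L^ku)}{L^k\sin u}\Big)^{2n}.
\]
Since $\cos(2ju)$ is a polynomial of degree $j$ in $\cos(2u)=1-2t$, the function $P_k$ is a polynomial of degree less than $nL^k$. Moreover $P_0=1$ and $P_k(0)=1$. From $|\sin(Lu)|\le L|\sin u|$ we get
\[
0\le P_{k+1}(t)\le P_k(t)\le\min\{1,(L^{2k}t)^{-n}\}.
\]
Fix a constant $b$ with $\cA^q\le b$ for all $q$ and $N$. For $1\le k<N$ let $\cC_k$ be the polynomial $(P_{k-1}(t/b)-P_k(t/b))/t$ evaluated at $t=\cA^q$, and let $\cC_N=\cC^qP_{N-1}(\cA^q/b)$. These operators on $\cV_N$ are positive semi-definite, translation invariant and continuous in $q$. For $k<N$ the range of $\cC_k$ is at most $nR_0L^k$. On $\chi_N$,
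\begin{equation}\label{eq:tail}
\cC_{>k}:=\cC_{k+1}+\dots+\cC_N=\cC^qP_k(\cA^q/b),\qquad0\le k<N.
\end{equation}
Let $\eta=(\eta_1,\dots,\eta_N)$ be a standard Gaussian vector in $(\cV_N)^N$ and put $\xi_k=\cC_k^{1/2}\eta_k$. Up to a random additive constant, $\xi_1+\dots+\xi_N$ has the law of $\xi$.

\begin{lemma}\label{lem:FRD}
For $0\le k<N$ and $1\le|\alpha|\le p+d$,
\[
\|\nabla^\alpha\cC_{>k}(\nabla^\alpha)^*\|\le CL^{-2k(|\alpha|-1)},\qquad
\E|\nabla^\alpha\xi_{k+1}(x)|^2\le CL^{-2k(|\alpha|-1)-kd}.
\]
\end{lemma}

\begin{proof}
The symbol of $\nabla^\alpha\cC_{>k}(\nabla^\alpha)^*$ vanishes at $\theta=0$. By \eqref{eq:symbol} and \eqref{eq:tail}, its norm elsewhere is at most
\[
C|\theta|^{2|\alpha|-2}(1+L^k|\theta|)^{-2n}\le CL^{-2k(|\alpha|-1)}(1+L^k|\theta|)^{-2d}.
\]
This is the first bound. For the second, use $\cC_{k+1}\le\cC_{>k}$ and $L^{-Nd}\sum_\theta(1+L^k|\theta|)^{-2d}\le CL^{-kd}$.
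\end{proof}

\subsubsection{Polymers, functionals and norms}

For $0\le k\le N$, the \emph{$k$-block} with label $y\in(\Z/L^{N-k}\Z)^d$ is $L^ky+\{0,\dots,L^k-1\}^d$. We use the following terms.
\begin{itemize}
\item A \emph{$k$-polymer} $X$ is a union of $k$-blocks, and $|X|_k$ is their number. For $k<N$, its \emph{closure} $\bar X$ is the smallest $(k+1)$-polymer containing it.
\item Two $k$-blocks are \emph{adjacent} if their labels have distance at most $\varrho$ in the maximum norm. Connectedness refers to this relation, and connected polymers are non-empty. The number of components of $X$ is $\nu(X)$.
\item Two disjoint $k$-polymers are \emph{separated} if no block of one is adjacent to a block of the other.
\item A connected $k$-polymer $X$ is \emph{small} if $|X|_k\le s$, and \emph{large} otherwise. A small polymer fits into a cube of side $s\varrho L^k\le L^{k+1}/12$. At most $C$ small polymers contain a given site.
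\item For a $k$-block $B$, let $B^*\subset\Z^d$ be the concentric cube of side $3L^k$.
\end{itemize}

\begin{lemma}\label{lem:geom}
Let $X$ be a connected $k$-polymer, $k<N$. Then $2|\bar X|_{k+1}\le|X|_k+s$. If $X$ is large, then $2|\bar X|_{k+1}\le|X|_k$.
\end{lemma}

\begin{proof}
Walking around a spanning tree, we list the blocks of $X$ in a sequence of length at most $2|X|_k$ whose consecutive terms are adjacent. Since $s\varrho\le L$, any $s$ consecutive terms meet at most $2^d$ blocks of scale $k+1$. Hence $2|\bar X|_{k+1}\le2^{d+1}(2|X|_k/s+1)=|X|_k/2+s/4$.
\end{proof}

Let $h_k=2^kh$, with $h\ge1$ to be fixed in Lemma~\ref{lem:weights}. For a $k$-polymer $X$ and $\varphi\in\cF_N$ define
\begin{align*}
|\varphi|_{k,X}&=h_k^{-1}\max_{B\subset X}\ \max_{x\in B^*}\ \max_{1\le|\alpha|\le p}L^{k(|\alpha|-1+d/2)}|\nabla^\alpha\varphi(x)|,\\
M_k(X,\varphi)&=6^dh_k^{-2}\sum_{B\subset X}\ \sum_{x\in B^*}\ \sum_{1\le|\alpha|\le p+d}L^{2k(|\alpha|-1)}|\nabla^\alpha\varphi(x)|^2,
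\end{align*}
where $B$ runs over $k$-blocks. On an interval of $j$ integers one has $\max|u|\le j^{-1}\sum|u|+\sum|\nabla u|$, and therefore $\max|u|^2\le\frac2j\sum(|u|^2+j^2|\nabla u|^2)$. Using this with $j=3L^k$ in each coordinate gives
\begin{equation}\label{eq:Sob}
|\varphi|_{k,X}^2\le M_k(X,\varphi).
\end{equation}
Every functional attached to a $k$-polymer $X$ below depends only on the field within distance $(p+d+1)L^k$ of $X$. For separated polymers these neighbourhoods are more than $nR_0L^k$ apart. The restrictions of $(\xi_1,\dots,\xi_k)$ to the two neighbourhoods are then independent.

\paragraph{Weights}
For a $k$-polymer $X$ and $l\in\{k,k+1\}$ with $l\le N$, put
\[
S^X_{k,l}(\varphi,\eta)=\frac{1-\zeta}2\sum_{x\in X}\cQ(D\varphi_0(x))+\sum_{j=0}^kM_j(X,\varphi_j),\qquad\varphi_j=\varphi+\sum_{j<i\le l}\xi_i.
\]
This is a non-negative quadratic form in $(\varphi,\eta)$, additive in $X$. Its value $S_k^X(\varphi)$ at $\eta=0$ does not depend on $l$. The weights are
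\[
w_k^X(\varphi)=\frac{\E\,e^{S_{k,k}^X(\varphi,\eta)}}{\E\,e^{S_{k,k}^X(0,\eta)}}\quad(k\le N),\qquad
\tilde w_k^X(\varphi)=\frac{\E\,e^{S_{k,k+1}^X(\varphi,\eta)}}{\E\,e^{S_{k,k+1}^X(0,\eta)}}\quad(k<N).
\]

\begin{lemma}\label{lem:weights}
There is $h$, depending only on $d,m,R_0,\omega_0,\zeta$, such that the weights are finite and have the following properties. In (c) and (d), $k<N$.
\begin{itemize}
\item[(a)] $\ln w_k^X$ and $\ln\tilde w_k^X$ are non-negative quadratic forms, and $M_k(X,\cdot)\le\ln w_k^X\le\frac2\zeta S_k^X$.
\item[(b)] $w_k^{X\cup Y}=w_k^Xw_k^Y$ if $X$ and $Y$ are separated.
\item[(c)] $\tilde w_k^X\,e^{M_{k+1}(U,\cdot)}\le w_{k+1}^U$ for every $(k+1)$-polymer $U\supset X$.
\item[(d)] $\ln w_k^X(\xi_{k+1})\le\frac12(1-\frac\zeta2)\|\eta_{k+1}\|_2^2$, and $\E\,w_k^X(\varphi+\xi_{k+1})\le C^{|X|_k}\tilde w_k^X(\varphi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi=0$ and $j<l$. The linear map $O:\eta\mapsto\varphi_j$ satisfies $OO^*\le\cC_{>j}$. By Lemma~\ref{lem:FRD}, $M_j(\Lambda_N,\varphi_j)\le Ch_j^{-2}\|\eta\|_2^2$. By \eqref{eq:tail}, $(\varphi_0,\cA^q\varphi_0)\le\|\eta\|_2^2$. Moreover $\cQ^q\ge(1-\frac\zeta4)\cQ$, so that $(1-\zeta)\cQ\le(1-\frac34\zeta)\cQ^q$. Choose $h$ such that $C\sum_jh_j^{-2}\le\zeta/8$. Then
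\begin{equation}\label{eq:stab}
S^X_{k,l}(0,\eta)\le\tfrac12\big(1-\tfrac\zeta2\big)\|\eta\|_2^2.
\end{equation}
So the Gaussian integrals converge, and completing the square gives
\begin{equation}\label{eq:var}
\ln w_k^X(\varphi)=\max_\eta\big(S^X_{k,k}(\varphi,\eta)-\tfrac12\|\eta\|_2^2\big).
\end{equation}
The same formula holds for $\tilde w_k^X$ with $S^X_{k,k+1}$. Both maxima are quadratic forms in $\varphi$.

Taking $\eta=0$ gives the lower bounds in (a). The upper bound follows from \eqref{eq:stab} and the inequality $S(\varphi,\eta)\le\frac2\zeta S(\varphi,0)+(1-\frac\zeta2)^{-1}S(0,\eta)$, valid for any non-negative quadratic form $S$. Part (b) follows from independence. For (c), note that $\tilde w_k^X\le\tilde w_k^U$ by \eqref{eq:var}, and that $S^U_{k+1,k+1}=S^U_{k,k+1}+M_{k+1}(U,\varphi)$.

For (d) we use $S^X_{k,k}(\varphi+\xi_{k+1},\eta)=S^X_{k,k+1}(\varphi,\eta)$. Setting $\varphi=0$ and maximising over $\eta_1,\dots,\eta_k$, we get the first claim from \eqref{eq:stab}. Thus $\ln w_k^X(\xi_{k+1})=\frac12(\eta_{k+1},\Theta\eta_{k+1})$ with $0\le\Theta\le1-\frac\zeta2$. By the same identity and Fubini's theorem,
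\[
\frac{\E\,w_k^X(\varphi+\xi_{k+1})}{\tilde w_k^X(\varphi)}=\E\,w_k^X(\xi_{k+1})=\det(1-\Theta)^{-1/2}\le e^{\operatorname{tr}\Theta/\zeta}.
\]
Finally, by (a) and Lemma~\ref{lem:FRD},
\[
\operatorname{tr}\Theta=2\,\E\ln w_k^X(\xi_{k+1})\le\tfrac4\zeta\,\E\,S_k^X(\xi_{k+1})\le C\,\#X\,L^{-kd}\Big(1+\sum_{j\le k}h_j^{-2}\Big)\le C|X|_k.\qedhere
\]
\end{proof}

\paragraph{Activities}
For a real- or complex-valued $\Phi\in C^3(\cF_N)$ let
\[
|\Phi|_{k,X,\varphi}=\sum_{j=0}^3\frac1{j!}\sup\big\{|\Phi^{(j)}(\varphi)(\psi_1,\dots,\psi_j)|:\ |\psi_i|_{k,X}\le1\big\}.
\]
By the Leibniz rule this quantity is submultiplicative in $\Phi$. It does not increase when $X$ is enlarged. If it is finite for all $\varphi$, then $\Phi(\varphi+\psi)=\Phi(\varphi)$ whenever $|\psi|_{k,X}=0$. In that case $\Phi$ ignores additive constants and depends only on the field within distance $L^k+p$ of $X$. For a $(k+1)$-polymer $U\supset X$ we have $|\psi|_{k,X}\le|\psi|_{k+1,U}$, and so $|\Phi|_{k+1,U,\varphi}\le|\Phi|_{k,X,\varphi}$.

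Let $A\ge1$. An \emph{activity} at scale $k$ is a family of functions $K(X)\in C^3(\cF_N)$, indexed by the connected $k$-polymers, such that $K(X+y,\varphi)=K(X,\varphi(\cdot+y))$ for $y\in L^k\Z^d$ and
\[
\|K\|_k=\sup_{X\text{ connected}}\ \sup_{\varphi\in\cF_N}\ A^{|X|_k-1}\,\frac{|K(X)|_{k,X,\varphi}}{w_k^X(\varphi)}<\infty.
\]
For a general $k$-polymer $X$ we define $K(X)$ as the product over its components, with $K(\emptyset)=1$. We put
\[
\Xi_K(\varphi)=\sum_{X}K(X,\varphi),\qquad\tilde K(X,\varphi)=\E\,K(X,\varphi+\xi_{k+1})\quad(k<N),
\]
where the sum is over all $k$-polymers. By Lemma~\ref{lem:weights}(a) and (d),
\begin{equation}\label{eq:dom}
\ln w_k^X(\varphi+\xi_{k+1})\le\big(1+\tfrac\zeta2\big)\ln w_k^X(\xi_{k+1})+\big(1+\tfrac2\zeta\big)\ln w_k^X(\varphi)
\le\tfrac12\big(1-\tfrac{\zeta^2}4\big)\|\eta_{k+1}\|_2^2+CS_k^X(\varphi).
\end{equation}
This gives an integrable majorant which is independent of $q$ and locally uniform in $\varphi$. We may therefore differentiate $\tilde K$ three times under the expectation. By Lemma~\ref{lem:weights}(b) and (d),
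\begin{equation}\label{eq:int}
|\tilde K(X)|_{k,X,\varphi}\le(A\|K\|_k)^{\nu(X)}\,(C/A)^{|X|_k}\,\tilde w_k^X(\varphi).
\end{equation}

A quadratic form $u$ on $\R^{m\times d}$ defines an activity $T_ku$. It equals $-\frac12\sum_{x\in B}u(\nabla\varphi(x))$ on a single $k$-block $B$, and it vanishes on all other connected polymers. Since $|\nabla\psi(x)|\le Ch_kL^{-kd/2}|\psi|_{k,B}$ on $B$,
\begin{equation}\label{eq:T}
|T_ku(B)|_{k,B,\varphi}\le Ch_k^2|u|\,(1+|\varphi|_{k,B}^2).
\end{equation}

\subsubsection{Definition of the renormalisation map}

Let $K$ be an activity at scale $k<N$. From now on $Y$ always denotes a small $k$-polymer, and $\Phi_Y=\tilde K(Y)$. Let $\sigma$ be the moving average
\[
\sigma\varphi(x)=L^{-kd}\sum_{y\in\{0,\dots,L^k-1\}^d}\varphi(x+y).
\]
We approximate $\Phi_Y$ by the following modification of its second order Taylor polynomial:
\[
\Pi_Y(\varphi)=\Phi_Y(0)+\Phi_Y'(0)\big(\varphi-(1-\sigma)^p\varphi\big)-\frac12\sum_{x\in Y}q_Y(\nabla\varphi(x)),\qquad
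q_Y(G)=-\frac{\Phi_Y''(0)(G,G)}{\#Y}.
\]
Set
\[
q_+=\Gamma_kK=\sum_{Y\ni0}q_Y,\qquad J_Y=\Pi_Y-T_kq_+(Y).
\]
The map $\Gamma_k$ is linear. Integration changes $T_ku(B)$ only by a constant, so $\Gamma_kT_ku=u$. For a $(k+1)$-polymer $U$ define
\begin{equation}\label{eq:K+}
K_+(U)=\sum_{(X,\cY)}\tilde K(X)\prod_{Y\in\cY}\big(e^{-J_Y}-1\big).
\end{equation}
The sum is over all $k$-polymers $X$ and all sets $\cY$ of small $k$-polymers such that $X\cup\bigcup_{Y\in\cY}Y$ has closure $U$. Overlaps are allowed, and $X$ or $\cY$ may be empty.

\begin{lemma}\label{lem:algebra}
The family $K_+$ is invariant under translations by $L^{k+1}\Z^d$, and $K_+(U)$ is the product of its values on the components of $U$. There is an affine function $a_+$ on $\R^{m\times d}$, with $a_+(0)=\sum_{Y\ni0}\Phi_Y(0)/\#Y$, such that for every $\varphi\in\cF_N$ with slope $G$
\[
\E\,\Xi_K(\varphi+\xi_{k+1})=e^{L^{Nd}a_+(G)}\,\Xi_{K_+}(\varphi).
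\]
\end{lemma}

\begin{proof}
Translation invariance is inherited from $K$. Let $U=U_1\cup U_2$ with $U_1$ and $U_2$ separated. Every $Y\subset U$ lies in $U_1$ or in $U_2$, and $\tilde K(X)=\tilde K(X\cap U_1)\tilde K(X\cap U_2)$ by independence. Hence $K_+(U)=K_+(U_1)K_+(U_2)$.

Summing \eqref{eq:K+} over $U$ gives $\Xi_{K_+}=e^{-\sum_YJ_Y}\sum_X\tilde K(X)$. It remains to show that $\sum_YJ_Y(\varphi)$ has the form $L^{Nd}a_+(G)$. The constant terms add up to $L^{Nd}a_+(0)$. The quadratic terms cancel, because $\sum_{Y\ni x}q_Y=q_+$ for every site $x$.

For the linear terms write $\varphi-(1-\sigma)^p\varphi=\sigma\psi$, where $\psi=\sum_{i=0}^{p-1}(1-\sigma)^i\varphi$ again has slope $G$. The translates of a given $Y$ together contribute $\Phi_Y'(0)$ applied to the field
\[
\sum_{y\in L^k\Z^d\cap[0,L^N)^d}(\sigma\psi)(\cdot+y)=L^{-kd}\sum_{y\in\Z^d\cap[0,L^N)^d}\psi(\cdot+y).
\]
This field is $L^{(N-k)d}G$ plus a constant. So the contribution is a linear function of $G$.
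\end{proof}

\subsubsection{Properties of the renormalisation map}

By \eqref{eq:int} we have $|\Phi_Y|_{k,Y,0}\le C\|K\|_k$, and a linear field satisfies $|G|_{k,Y}\le h_k^{-1}L^{kd/2}|G|$. Together with \eqref{eq:T}, \eqref{eq:Sob} and Lemma~\ref{lem:weights}(a), this yields a constant $c\ge1$, independent of $L$ and $A$, such that
\begin{equation}\label{eq:c}
\|T_ku\|_k\le ch_k^2|u|,\qquad h_{k+1}^2|\Gamma_kK|\le c\|K\|_k,\qquad|a_+(0)|\le cL^{-kd}\|K\|_k.
\end{equation}

\begin{prop}[Single step estimate]\label{prop:step}
There is $L_0$ such that for every $L\ge L_0$ there are $A\ge1$ and $\epsilon\in(0,\omega_0/6]$ for which the following holds. If $k<N$ and $\|K\|_k\le\epsilon$, then
\[
\|K_+-T_{k+1}q_+\|_{k+1}\le\frac{\|K\|_k}{2c^2}.
\]
In particular $K_+$ is an activity, and $\|K_+\|_{k+1}\le2c^2\|K\|_k$.
\end{prop}

\begin{proof}
Write $\kappa=\|K\|_k$. Fix a connected $(k+1)$-polymer $U$ and abbreviate $|U|=|U|_{k+1}$. Call $\nu(X)+\#\cY$ the \emph{order} of a term in \eqref{eq:K+}. Since $\sum_{\bar Y=U}T_kq_+(Y)=T_{k+1}q_+(U)$,
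\begin{multline*}
K_+(U)-T_{k+1}q_+(U)=\sum_{\bar Y=U}(\Phi_Y-\Pi_Y)+\sum_{X\text{ large},\ \bar X=U}\tilde K(X)\\
+\Big[\sum_{\bar Y=U}\big(e^{-J_Y}-1+J_Y\big)+\text{terms of order at least two}\Big].
\end{multline*}
We bound $|\cdot|_{k+1,U,\varphi}$ of each of the three parts by a multiple of $A^{1-|U|}w_{k+1}^U(\varphi)$, and call this multiple its \emph{contribution}. At most $n_L=CL^d$ small polymers meet a given $(k+1)$-block. Hence \eqref{eq:K+} has at most $2^{(L^d+n_L)|U|}$ terms. In each of them $|X|_k\le L^d|U|$.

\smallskip
\emph{Step 1: small polymers.} For each $Y$ choose a $(k+1)$-block $B_Y$ which meets it, and write $[\psi]=|\psi|_{k+1,B_Y}$. For $x\in Y$ let $\psi^x$ be the linear field with slope $\nabla\psi(x)$. We claim that
\begin{equation}\label{eq:gain}
\begin{gathered}
|\psi|_{k,Y}\le2L^{-d/2}[\psi],\qquad|\psi-\psi^x|_{k,Y}\le CL^{-d/2-1}[\psi],\\
|(1-\sigma)^p\psi|_{k,Y}\le CL^{-d-1}[\psi].
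\end{gathered}
\end{equation}
The $(p+1)L^k$-neighbourhood of $Y$ lies in a cube of side $CL^k$ inside $B_Y^*$. On this cube,
\[
h_k^{-1}L^{k(|\alpha|-1+d/2)}|\nabla^\alpha\psi|\le2L^{-(|\alpha|-1+d/2)}[\psi]\qquad(1\le|\alpha|\le p).
\]
This gives the first inequality, and the second one for the derivatives with $|\alpha|\ge2$. For $|\alpha|=1$ use $|\nabla\psi(y)-\nabla\psi(x)|\le CL^k\max_{|\gamma|=2}\max|\nabla^\gamma\psi|$. For the third inequality, note that $|(1-\sigma)v|$ is bounded both by $2\max|v|$ and by $CL^k\max|\nabla v|$, with maxima over the averaging cube. Use the first bound $|\alpha|$ times and the second one $p-|\alpha|$ times. This gives
\[
|\nabla^\alpha(1-\sigma)^p\psi|\le CL^{k(p-|\alpha|)}\max_{|\gamma|=p}\max|\nabla^\gamma\psi|.
\]
Hence $|(1-\sigma)^p\psi|_{k,Y}\le CL^{-(p-1+d/2)}[\psi]$. Since $p-1+d/2\ge d+1$, \eqref{eq:gain} is proved.

Let $R_Y$ be $\Phi_Y$ minus its second order Taylor polynomial at $0$. Then
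\[
(\Phi_Y-\Pi_Y)(\varphi)=R_Y(\varphi)+\Phi_Y'(0)\big((1-\sigma)^p\varphi\big)+\frac1{2\,\#Y}\sum_{x\in Y}\Phi_Y''(0)(\varphi-\varphi^x,\varphi+\varphi^x).
\]
For $0\le j\le3$, Taylor's formula gives
\[
|R_Y^{(j)}(\varphi)(\psi_1,\dots,\psi_j)|\le\max_{0\le t\le1}|\Phi_Y'''(t\varphi)(\psi_1,\dots,\psi_j,\varphi,\dots,\varphi)|.
\]
By \eqref{eq:gain}, the three terms of $\Phi_Y-\Pi_Y$ and their derivatives therefore gain the factors $L^{-3d/2}$, $L^{-d-1}$ and $L^{-d-1}$ respectively. We have $3d/2\ge d+1$, and $\tilde w_k^Y(t\varphi)\le\tilde w_k^Y(\varphi)$ by Lemma~\ref{lem:weights}(a). So \eqref{eq:int} implies, for $\bar Y=U$,
\begin{align*}
|\Phi_Y-\Pi_Y|_{k+1,U,\varphi}&\le CL^{-d-1}\kappa\,A^{1-|Y|_k}(1+[\varphi])^3\,\tilde w_k^Y(\varphi)\\
&\le CL^{-d-1}\kappa\,A^{1-|U|}\,w_{k+1}^U(\varphi).
\end{align*}
The last step uses $|U|\le|Y|_k$, \eqref{eq:Sob} and Lemma~\ref{lem:weights}(c). There are at most $n_L$ such $Y$, so the first part contributes at most $C\kappa/L$.

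\smallskip
\emph{Step 2: large polymers.} By \eqref{eq:int}, Lemma~\ref{lem:geom} and Lemma~\ref{lem:weights}(c), each term is bounded by $\kappa\,C^{L^d|U|}A^{1-2|U|}w_{k+1}^U(\varphi)$. Counting the terms, we find a contribution of at most $(C_L/A)^{|U|}\kappa$. For $A\ge C_L$ this is at most $C_L\kappa/A$.

\smallskip
\emph{Step 3: non-linear terms.} By \eqref{eq:int}, \eqref{eq:T}, \eqref{eq:c} and \eqref{eq:gain},
\[
|J_Y|_{k+1,B_Y,\varphi}\le C\kappa(1+[\varphi]^2).
\]
Let $\kappa$ be so small that $C\kappa\le1/(2n_L)$. The exponential series, submultiplicativity and \eqref{eq:Sob} give
\begin{align*}
|e^{-J_Y}-1|_{k+1,B_Y,\varphi}&\le C_L\kappa\,e^{M_{k+1}(B_Y,\varphi)/n_L},\\
|e^{-J_Y}-1+J_Y|_{k+1,B_Y,\varphi}&\le C_L\kappa^2e^{M_{k+1}(B_Y,\varphi)/n_L}.
\end{align*}
Since $\bar Y=U$ forces $|U|\le s$, the terms $e^{-J_Y}-1+J_Y$ contribute at most $C_LA^s\kappa^2$.

Now consider a term $(X,\cY)$ of order $\nu\ge2$. Each block of $U$ equals $B_Y$ for at most $n_L$ polymers $Y$. So the product of the exponentials above over $Y\in\cY$ is at most $e^{M_{k+1}(U,\varphi)}$. Lemma~\ref{lem:geom}, applied to the components of $X$, and $|\bar Y|_{k+1}\le s$ give $2|U|\le|X|_k+2s\nu$. By \eqref{eq:int} and Lemma~\ref{lem:weights}(c), the term is bounded by
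\[
(C_LA\kappa)^\nu(C/A)^{|X|_k}\,w_{k+1}^U(\varphi)\le(C_LA^{2s+1}\kappa)^\nu\,C^{L^d|U|}A^{-2|U|}\,w_{k+1}^U(\varphi).
\]
If $C_LA^{2s+1}\kappa\le1$, all these terms together contribute at most $(C_LA^{2s+1}\kappa)^2(C_L/A)^{|U|}$.

\smallskip
For $A\ge C_L$ and small $\kappa$ we have shown that
\[
\|K_+-T_{k+1}q_+\|_{k+1}\le\Big(\frac CL+\frac{C_L}A+C_LA^{4s+2}\kappa\Big)\kappa.
\]
Choose $L_0$ large, then $A$ large, then $\epsilon$ small. The last assertion follows from \eqref{eq:c}.
\end{proof}

\subsection{The global flow}

Given $\cK$ and $q$, define
\[
K_0(X,\varphi)=\prod_{x\in X}\big[(1+\cK)e^{-q/2}-1\big](D\varphi(x)),\qquad q_0=q.
\]
Then $\cZ_N(\cK,q,\varphi)=\E\,\Xi_{K_0}(\varphi+\xi_1+\dots+\xi_N)$. As long as $k<N$ and $\|K_k\|_k\le\epsilon$, let $(K_{k+1},q_{k+1},a_{k+1})$ be the triple $(K_+,q_+,a_+)$ obtained from $K_k$. The Gaussian fields are always those belonging to the initial form $q$.

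\subsubsection{Independence of the volume}

\begin{lemma}\label{lem:volume}
Let $k<N<N'$, and suppose that the flow is defined up to scale $k$ on both $\Lambda_N$ and $\Lambda_{N'}$. Then $q_k$ is the same on both tori, and so is $a_k(0)$ if $k\ge1$.
\end{lemma}

\begin{proof}
Regard $\Delta_1=\{|x|_\infty\le L^N/4\}$ and $\Delta_2=\{|x|_\infty\le L^N/3\}$ as subsets of both tori. Blocks in $\Delta_1$ are adjacent on one torus exactly if they are adjacent on the other. We prove by induction that, in addition, $K_k(X)$ for $X\subset\Delta_1$ is the same function of $\varphi|_{\Delta_2}$ on both tori. This is clear for $k=0$.

Assume it for $k$, and let $k+1<N$. On both tori the kernel of $\cC_{k+1}$ is the periodisation of the same kernel on $\Z^d$, whose range is at most $nR_0L^{N-1}<L^N/3$. So $\xi_{k+1}|_{\Delta_2}$ has the same law on both. Hence $\tilde K_k(X)$, $\Pi_Y$ and $q_Y$ agree for $X,Y\subset\Delta_1$. Every small $Y\ni0$ lies in $\Delta_1$, so $q_{k+1}$ and $a_{k+1}(0)$ agree, and then so does $J_Y$ for $Y\subset\Delta_1$. Since \eqref{eq:K+} involves only polymers contained in $U$, the functions $K_{k+1}(U)$ agree for $U\subset\Delta_1$.
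\end{proof}

\subsubsection{Existence of the global flow}

\begin{prop}[Tuning]\label{prop:tuning}
Let $L,A,\epsilon$ be as in Proposition~\ref{prop:step}. There is $\epsilon_0>0$ such that for every real $\cK$ with $\|\cK\|_\zeta\le\epsilon_0$ there is $q$ with $|q|\le\zeta\omega_0/4$ and
\[
\|K_k\|_k\le\epsilon/2\qquad\text{for all }N\text{ and all }0\le k\le N.
\]
\end{prop}

\begin{proof}
Let $r>0$ be small, in particular $r\le\zeta\omega_0/4$ and $4c^3r\le\epsilon/2$. Put $\epsilon_0=r^2$, and let $\Omega_0$ be the ball of real quadratic forms with $h_0^2|q|\le r$.

\smallskip
\emph{The initial activity.} Let $q\in\Omega_0$ and $\|\cK\|_\zeta\le2r^2$; for this estimate $\cK$ may be complex. With $v=T_0q(\{x\})$,
\[
K_0(\{x\})-v=(e^v-1-v)+\cK(D\varphi(x))\,e^v.
\]
By \eqref{eq:T} and \eqref{eq:Sob}, $|v|_{0,\{x\},\varphi}\le Cr(1+M_0(\{x\},\varphi))$. Since $w_0^X=e^{S_0^X}$, it follows for small $r$ that
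\[
|K_0(\{x\})-v|_{0,\{x\},\varphi}\le Cr^2w_0^{\{x\}}(\varphi),\qquad|K_0(X)|_{0,X,\varphi}\le(Cr)^{\#X}w_0^X(\varphi).
\]
After decreasing $r$ we obtain
\begin{equation}\label{eq:initial}
\|K_0-T_0q\|_0\le Cr^2+\sup_{j\ge2}A^{j-1}(Cr)^j\le r/c.
\end{equation}

\smallskip
\emph{The induction step.} Suppose that $k<N$ and
\begin{equation}\label{eq:ind}
h_k^2|q_k|\le r,\qquad\|K_k-T_kq_k\|_k\le r/c.
\end{equation}
Then $\|K_k\|_k\le2cr\le\epsilon/2$ by \eqref{eq:c}. We have $q_{k+1}-q_k=\Gamma_k(K_k-T_kq_k)$. So \eqref{eq:c} and Proposition~\ref{prop:step} give
\begin{equation}\label{eq:ind2}
h_{k+1}^2|q_{k+1}-q_k|\le r,\qquad\|K_{k+1}-T_{k+1}q_{k+1}\|_{k+1}\le r/c,\qquad\|K_{k+1}\|_{k+1}\le\epsilon/2.
\end{equation}
Thus only the first condition in \eqref{eq:ind} can fail at the next scale. Define recursively
\[
\Omega_{k+1}=\{q\in\Omega_k:\ h_{k+1}^2|q_{k+1}|\le r\},
\]
where $q_{k+1}$ is the common value on all tori with $N>k+1$ (Lemma~\ref{lem:volume}). For $q\in\Omega_k$, the bounds \eqref{eq:ind} and \eqref{eq:ind2} hold on every torus with $N>k$. It remains to find a point in $\bigcap_k\Omega_k$.

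\smallskip
\emph{The choice of $q$.} Fix a torus with $N>k+1$. The functions $K_k(X)$ and their first three derivatives are jointly continuous in $(q,\varphi)\in\Omega_k\times\cF_N$. Indeed, this holds for $k=0$. It passes from $K_k$ to $\tilde K_k$ by dominated convergence, using \eqref{eq:dom} and the continuity of $\cC_{k+1}^{1/2}$ in $q$. It then passes to $q_{k+1}$, to $J_Y$ and to the finite sum \eqref{eq:K+}.

Hence each $\Omega_k$ is closed, and $g_k=q_{k+1}-q_k$ is a continuous function of $q\in\Omega_k$ with $|g_k|\le rh_{k+1}^{-2}$. By Tietze's theorem, followed by a radial retraction, $g_k$ extends continuously to $\Omega_0$ with the same bound. Since
\[
\sum_{j\ge k}rh_{j+1}^{-2}=\tfrac13rh_k^{-2},
\]
the map $-\sum_{j\ge0}g_j$ is continuous and sends the finite-dimensional ball $\Omega_0$ into itself. By Brouwer's theorem it has a fixed point $q$. If $q\in\Omega_k$, then
\[
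q_{k+1}=q+\sum_{j\le k}g_j(q)=-\sum_{j\ge k+1}g_j(q),
\]
so $|q_{k+1}|\le\frac13rh_{k+1}^{-2}$ and $q\in\Omega_{k+1}$. By induction $q$ lies in every $\Omega_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}
Take $L_0$ from Proposition~\ref{prop:step}, increased if necessary so that $L_0^d>(6c^2)^{r_1}$. Take $\epsilon_0$ and $q$ from Proposition~\ref{prop:tuning}. The only $N$-polymers are $\emptyset$ and $\Lambda_N$, and adding a field $\xi_k$ does not change the slope. Applying Lemma~\ref{lem:algebra} $N$ times gives, for $\varphi$ with slope $G$,
\begin{equation}\label{eq:final}
\cZ_N(\varphi)=\exp\Big(L^{Nd}\sum_{k=1}^Na_k(G)\Big)\big(1+K_N(\Lambda_N,\varphi)\big),\qquad
|K_N(\Lambda_N)|_{N,\Lambda_N,\varphi}\le\epsilon\,w_N^{\Lambda_N}(\varphi).
\end{equation}
Recall that $w_N^{\Lambda_N}(0)=1$ and $\epsilon\le\omega_0/6<1/2$.

\smallskip
(i) We have $|K_N(\Lambda_N,0)|\le1/2$, and $|a_k(0)|\le cL^{-(k-1)d}$ by \eqref{eq:c}. By Lemma~\ref{lem:volume}, $a_k(0)$ does not depend on $N$ once $N>k$. The claim follows from \eqref{eq:final}.

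\smallskip
(ii) The functions $a_k$ are affine, so only the last factor in \eqref{eq:final} contributes to the second derivative. Therefore
\[
\big|\partial_t^2\ln\cZ_N(tG)|_{t=0}\big|\le(4\epsilon+4\epsilon^2)|G|_{N,\Lambda_N}^2\le\omega_0\,4^{-N}L^{Nd}|G|^2.
\]

\smallskip
(iii) The hypothesis gives $M_j(\Lambda_N,\psi_N)=O(4^{-j})$ uniformly in $j\le N$, and $S_N^{\Lambda_N}(\psi_N)=O(1)$. Hence $|\psi_N|_{N,\Lambda_N}=O(2^{-N})$ by \eqref{eq:Sob}. By Lemma~\ref{lem:weights}(a), $w_N^{\Lambda_N}(t\psi_N)=O(1)$ for $0\le t\le1$. The mean value theorem now gives $K_N(\Lambda_N,\psi_N)-K_N(\Lambda_N,0)=O(2^{-N})$. Since $\psi_N$ has slope zero, the claim follows from \eqref{eq:final}.

\smallskip
(iv) Keep $q$ fixed and start the flow from a complex function $\cL$ in place of $\cK$. The Gaussian fields stay real, and Lemmas~\ref{lem:algebra} and~\ref{lem:volume} and Proposition~\ref{prop:step} apply to complex activities as they stand. Put $\rho_k=\epsilon_0(6c^2)^{-k}$. We claim that $\|K_k\|_k\le\epsilon$ whenever $\|\cL-\cK\|_\zeta<\rho_k$, and that on this ball all values $K_k(X)^{(j)}(\varphi)(\psi_1,\dots,\psi_j)$ are holomorphic along complex lines.

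For $k=0$ this follows from the definition of $K_0$ and \eqref{eq:initial}. Assume it for $k$. On the ball of radius $\rho_k$, holomorphy passes to $K_{k+1}$ by \eqref{eq:dom} and \eqref{eq:K+}, and $\|K_{k+1}\|_{k+1}\le2c^2\epsilon$. At the centre the norm is at most $\epsilon/2$. The norm is a supremum of moduli of linear combinations of the values above, so the Schwarz lemma gives
\[
\|K_{k+1}\|_{k+1}\le\frac\epsilon2+3c^2\epsilon\,\frac{\|\cL-\cK\|_\zeta}{\rho_k}.
\]
This proves the claim for $k+1$.

Consequently $a_k(0)$ is an analytic function of $\cL$ on the ball of radius $\rho_{k-1}$, bounded by $cL^{-(k-1)d}$. Likewise $L^{-Nd}\ln(1+K_N(\Lambda_N,0))$ is analytic on the ball of radius $\rho_N$ and bounded by $L^{-Nd}$. Let $\vartheta=(6c^2)^{r_1}L^{-d}<1$. By Cauchy's estimates, their derivatives of order $j\le r_1$ at $\cK$ are $O(\vartheta^k)$ and $O(\vartheta^N)$ respectively, uniformly in $\cK$ and $N$. Formula \eqref{eq:final} holds for $\cL$ near $\cK$, and the terms $a_k(0)$ with $k<N$ do not depend on $N$. This proves (iv).
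\end{proof}

\end{document}
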